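# The linearized plasma–vacuum interface problem under the mixed stability condition: well-posedness with a sharp loss of 1/4 derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional plasma–vacuum interface problem of ideal compressible MHD, linearized about a smooth variable basic state. We prove existence, uniqueness and an energy estimate assuming only that the Rayleigh–Taylor sign condition holds at those interface points where the plasma and vacuum magnetic fields are collinear. The collinearity set is arbitrary, and either field may vanish. The estimate loses a quarter of a derivative, and this loss is optimal.

## 1. Problem and results

### 1.1. The problem

Let $x=(x_1,x')\in(-1,1)\times\mathbb T^2$. A *basic state* consists of an interface $\Gamma(t)=\{x_1=\hat\varphi(t,x')\}$, plasma variables $(\hat q,\hat v,\hat H,\hat S)$ in the region $\Omega^+(t)$ above it, and a vacuum field $\hat{\mathcal H}$ in the region $\Omega^-(t)$ below it. All are $C^\infty$ up to the boundary for $0\le t\le T$. Put $N=(1,-\nabla'\hat\varphi)$ and $\frac d{dt}=\partial_t+\hat v\cdot\nabla$. As in [T16], we assume:

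- $\hat\rho>0$ and $\hat\mu:=\hat\rho_p/\hat\rho>0$ up to the boundary;
- $\frac d{dt}\hat H=\hat H\cdot\nabla\hat v-\hat H\operatorname{div}\hat v$ and $\operatorname{div}\hat H=\operatorname{div}\hat{\mathcal H}=0$;
- $\partial_t\hat\varphi=\hat v\cdot N$ and $\hat H\cdot N=\hat{\mathcal H}\cdot N=0$ on $\Gamma(t)$, and $\hat v_1=\hat H_1=0$ at $x_1=1$.

The Rayleigh–Taylor coefficient is $\mathfrak a=(\partial_1\hat q-\hat{\mathcal H}\cdot\partial_1\hat{\mathcal H})|_{\Gamma(t)}$. The unknowns are $\mathcal U=(q,v,H,S)$, $\mathcal H$ and $\varphi$. In $\Omega^+(t)$,

$$
\begin{aligned}
\hat\mu\tfrac d{dt}(q-\hat H\cdot H)+\operatorname{div}v+C_q\mathcal U&=f_q,\\
\hat\rho\tfrac d{dt}v-\hat H\cdot\nabla H+\nabla q+C_v\mathcal U&=f_v,\\
\tfrac d{dt}H-H\cdot\nabla\hat v+H\operatorname{div}\hat v-\operatorname{curl}(v\times\hat H)&=f_H,\\
\tfrac d{dt}S+C_S\mathcal U&=f_S,
\end{aligned}\tag{1}
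$$

where $C_q,C_v,C_S$ may be any smooth matrices. In $\Omega^-(t)$, $\operatorname{curl}\mathcal H=0$ and $\operatorname{div}\mathcal H=0$. On $\Gamma(t)$,

$$
\begin{gathered}
(\partial_t+\hat v'\cdot\nabla'-N\cdot\partial_1\hat v)\varphi=v\cdot N,\\
q=\hat{\mathcal H}\cdot\mathcal H-\mathfrak a\varphi,\qquad
\mathcal H\cdot N=\operatorname{div}'(\hat{\mathcal H}'\varphi).
\end{gathered}\tag{2}
$$

On the walls, $v_1|_{x_1=1}=0$ and $\mathcal H'|_{x_1=-1}=0$. The constraints are

$$
\operatorname{div}H=0,\qquad H\cdot N|_{\Gamma(t)}=\operatorname{div}'(\hat H'\varphi),\qquad H_1|_{x_1=1}=0.\tag{3}
$$

This is the reduced linearized problem of [T16, §2], written on the moving domains, with the induction equation in the form that propagates (3).

A source $f$ is *compatible* if $f_H$ is divergence free and tangent to $\partial\Omega^+(t)$. An *energy solution* is an $L^2$ triple $(\mathcal U,\mathcal H,\varphi)$ on $t<T$ that vanishes for $t<0$ and satisfies all these equations, with traces in the usual weak sense. We write $Q_T^\pm$ for the space-time regions with $0<t<T$.

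### 1.2. Previous results

- If $\hat H\times\hat{\mathcal H}\ne0$ everywhere on the interface, the linear and nonlinear problems are well posed (Trakhinin [T10], Secchi–Trakhinin [ST13, ST14]).
- If $\mathfrak a>0$ everywhere, Trakhinin [T16] proved an a priori $L^2$ estimate when $\hat{\mathcal H}$ is a smooth multiple of $\hat H$ on the whole interface, and when the fields are nowhere collinear. Estimates for a general collinearity set, and existence, were left open in [T16, §5].
- Nonlinear well-posedness has since been proved for $\hat{\mathcal H}\equiv0$ under the sign condition [TW21], with surface tension [TW22], and in two dimensions when the fields do not vanish simultaneously [MSTTY].
- For incompressible flow, Gu [G] treated the condition (M) below under axial symmetry, with an explicit azimuthal vacuum field. Liu and Xin [LX, §2] point out that the standard energy does not close under the sign condition alone for a general vacuum field.

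See [STW, §1] for a 2026 account of the subject.

### 1.3. New results

**Theorem 1.** *Assume that*

$$
\text{at every point of the interface,}\quad \hat H\times\hat{\mathcal H}\ne0\ \text{ or }\ \mathfrak a>0.\tag{M}
$$

*Then for every compatible $f\in H^{1/4}(Q_T^+)$ there is a unique energy solution, and*

$$
\|\mathcal U\|_{L^2(Q_T^+)}+\|\mathcal H\|_{L^2(Q_T^-)}+\|\varphi\|_{L^2((0,T)\times\mathbb T^2)}\le C\|f\|_{H^{1/4}(Q_T^+)}.\tag{4}
$$

**Theorem 2.** *There is a basic state with $\mathfrak a\ge1$, and with both fields nowhere zero on the interface, for which (4) fails if $H^{1/4}$ is replaced by $H^s$, for every $0\le s<1/4$.*

Condition (M) is the most general condition proposed in [T16]. By [T16, Theorem 2.2], the frozen-coefficient problem is ill posed at a collinear point with $\mathfrak a<0$. Theorem 2 shows that the lossless estimate of [T16] does not extend to general collinearity sets. Both theorems concern the linearized problem; we do not prove the nonlinear conjecture of [T16].

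### 1.4. Method

At frequency $h^{-2}$, the interface obeys a Klein–Gordon-type equation whose mass gap comes from $\mathfrak a>0$. Its energy can grow by a factor $h^{-1}$. We therefore estimate energy divided by time frequency, which is the classical adiabatic invariant. This leaves one large term, a flux through low time frequencies (§4).

Where the interface equation is effectively hyperbolic, we obtain local smoothing from a microlocal weight (§5), in the tradition of Ivrii and Nishitani (see [N]). We then bound the flux using the Klein–Gordon charge, separating positive and negative frequencies in a variable Lorentz frame (§6).

## 2. Lagrangian form

Let $\Omega=(0,1)\times\mathbb T^2$ and $\Gamma=\{y_1=0\}$. Let $x(t,\cdot):\Omega\to\Omega^+(t)$ be the flow of $\hat v$, composed with a fixed diffeomorphism. Put

$$\mathsf F=\nabla_yx,\qquad J=\det\mathsf F,\qquad \mathsf g=J\mathsf F^{-1}\mathsf F^{-T},$$

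and let $J_\Gamma$ be the Jacobian of $y'\mapsto x'(t,0,y')$. By the induction equation, $Y=J\mathsf F^{-1}\hat H$ is *independent of $t$*. It is divergence free and tangent to $\partial\Omega$. Define

$$
\mathsf v=J\mathsf F^{-1}v,\quad \mathsf m=J^{-1}\mathsf F^TH,\quad \mathsf H=J\mathsf F^{-1}H=J\mathsf g\mathsf m,\quad U=(q,\mathsf v,\mathsf m,S),\quad\psi=J_\Gamma\varphi.
$$

We first eliminate the vacuum. There $\mathcal H=\nabla\phi$, with $\phi$ harmonic and zero at $x_1=-1$. The Dirichlet–Neumann map $G:\phi|_{\Gamma(t)}\mapsto N\cdot\nabla\phi$ is a positive elliptic pseudodifferential operator of order one. With $B_0=-iG^{-1/2}\operatorname{div}'(\hat{\mathcal H}'\,\cdot)$ we have

$$\hat{\mathcal H}\cdot\mathcal H=-B_0^*B_0\varphi,\qquad \|\mathcal H\|=\|B_0\varphi\|.$$

Set $B\psi=J_\Gamma^{1/2}B_0\varphi$, as a function of $y'$.

Let $\mathfrak d=(\hat H_2\hat{\mathcal H}_3-\hat H_3\hat{\mathcal H}_2)|_\Gamma$. By (M) and compactness, for a large constant $\lambda_0$,

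$$a:=\mathfrak a/J_\Gamma+\lambda_0\mathfrak d^2\ge a_0>0.$$

Extend $x(t,\cdot)$ and the other coefficients slightly beyond $[0,T]$, keeping $Y$ fixed. By reparametrizing time outside $[0,T]$, we may assume that they are defined for all $t$ and are stationary for large $|t|$.

Symmetrize (1) by subtracting $\hat H$ times its first equation from its third. Multiply the unknowns by $e^{-\gamma t}$ and write $\partial_\gamma=\partial_t+\gamma$. The problem becomes

$$
LU:=A\partial_\gamma U+K\,Y\cdot\nabla U+(\operatorname{div}\mathsf v,\nabla q,0,0)+\mathsf CU=F,\tag{5}
$$

$$
\mathsf v^1=J\partial_\gamma(\psi/J)+g_1,\quad q=-(a+B^*B)\psi+g_2\ \text{ on }\Gamma,\qquad \mathsf v^1|_{y_1=1}=0,\tag{6}
$$

$$
\operatorname{div}\mathsf H=0,\qquad \mathsf H^1|_\Gamma=\operatorname{div}'(Y'\psi/J),\qquad\mathsf H^1|_{y_1=1}=0,\tag{7}
$$

with $g_1=0$ and $g_2=\lambda_0\mathfrak d^2\psi$. Here $KU=(0,-\mathsf m,-\mathsf v,0)$, and $A$ is the symmetric matrix of the form

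$$J\big(\hat\mu|q-\hat H\cdot H|^2+\hat\rho|v|^2+|H|^2+|S|^2\big).$$

Since $\mathsf v\cdot\mathsf m=v\cdot H$,

$$
\pm K\le cA,\qquad c:=(J\sqrt{\hat\rho})^{-1}.\tag{8}
$$

In §§3–6 we allow general $g_1,g_2$. Except in Lemma 4(d), we use only that $B(t)$ has a symbol in $S^{1/2}_{1,0}$, real modulo $S^{-1/2}_{1,0}$, with the same bounds for all time derivatives. The estimates are uniform over bounded families of such $B$.

## 3. Localization

Fix an even $\vartheta\in C_c^\infty(-2,2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. Unlabelled norms in §§3–7 are space-time $L^2$ norms.

### 3.1. Calculus

Put $\varpi=y_1(1-y_1)$ and $z=\log\frac{y_1}{1-y_1}$, so that $\partial_z=\varpi\partial_1$. Let $D=-i(\partial_t,\partial_z,\nabla')$.

Let $\Psi$ be the class of semiclassical Weyl operators in $(t,z,y')$ with parameter $\hbar$ and symbols bounded with all derivatives. We always cut kernels off to bounded $|z-z'|$. Conjugation by a power of $\varpi$ then changes an operator only by $\hbar\Psi$, so the usual calculus holds in $L^2(dt\,dy)$. The symbols of $\hbar D$ are denoted $(\xi_0,\xi_1,\xi)$.

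Put $h=\hbar^{1/2}$ and $\pi_0=hD_t$. Functions of $\pi_0$ are handled by the calculus with parameter $h$ in $t$ and $h^2$ in $y'$, or by its operator-valued version in $t$. In these calculi each commutator gains $h$.

We use the sharp Gårding inequality for systems. We also use the Fefferman–Phong inequality: the Weyl quantization of a nonnegative scalar symbol of order zero is bounded below by $-C$ times the square of the semiclassical parameter. See [H, §§18.5–18.6].

### 3.2. The dyadic estimate

For $j\ge0$ let $\hbar_j=2^{-j}/\gamma$ and $h_j=\hbar_j^{1/2}$. Take a dyadic partition $I=\sum\Delta_j$, where $\Delta_j$ is a function of $\hbar_jD$. Its symbol is supported in $\{\frac12\le|\cdot|\le2\}$ for $j\ge1$, and in $\{|\cdot|\le2\}$ for $j=0$.

Integrating the kernel in $z$ gives the induced boundary operator, which we denote by the same letter. These operators commute with taking traces. This is clear for smooth functions, and it extends to weak traces by density in the graph space [R].

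Define $\|u\|_j=\|\langle h_jD_t\rangle^{-1/2}\Delta_ju\|$ and

$$
\begin{gathered}
n_j=\|U\|_j+\|\psi\|_j+\|B\psi\|_j,\qquad
f_j=\|F\|_j+\|g_1\|_j+\|Bg_1\|_j+h_j^{-1}\|g_2\|_j,\\
r_j=\sum_k2^{-|j-k|}(n_k+f_k).
\end{gathered}
$$

**Proposition 3.** *For every $\varepsilon>0$ there is $\gamma_0$ with the following property. If $\gamma\ge\gamma_0$, (5)–(7) hold, and $U,\psi,B\psi\in L^2$, then $n_j\le\varepsilon r_j$ for all $j$.*

The proof occupies the rest of §§3–6. Fix $j$, write $h=h_j\le\gamma^{-1/2}$, and normalize $r_j=1$. For functions, $u=O(h^k)$ means

$$\|\langle\pi_0\rangle^{-1/2}(\hbar D)^\nu u\|\le C_\nu h^k\quad\text{for all multi-indices }\nu,$$

with constants independent of $j$ and $\gamma$. This property is preserved by $\Psi$.

Suppose $Q\in\Psi$ is microsupported in a fixed annulus, or in a fixed ball if $j=0$. Then $Q\Delta_k$ decays faster than any power of $2^{-|j-k|}$. The weights at levels $j$ and $k$ differ by at most a power of $2^{|j-k|}$. Hence

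$$
Qu=O(1)\quad\text{for }u=U,\ \psi,\ B\psi,\ F,\ g_1,\ Bg_1,\ h^{-1}g_2.\tag{9}
$$

A *localizer* $\Theta$ is a scalar function of $\hbar D$ with such support, followed by finitely many scalar cutoffs of three kinds: functions of $y_1$, functions of $(\hbar D_t,\hbar D_z)$, and operators $\operatorname{Op}(\theta(t,y',\xi))$ with $|\xi|\asymp1$ on $\operatorname{supp}\theta$.

**Lemma 4.** *Let $(\tilde U,\tilde{\mathsf H},u)=\Theta(U,\mathsf H,\psi)$. The following hold, with constants polynomial in finitely many seminorms of the cutoffs.*

*(a) $L\tilde U=O(1)$ and $\tilde{\mathsf v}^1|_{y_1=1}=0$. On $\Gamma$,*
$$\tilde{\mathsf v}^1=\partial_\gamma u+\tilde g,\qquad \tilde g,B\tilde g=O(1),\qquad \tilde q=-(a+B^*B)u+O(h).$$

*(b) $\tilde U$, $u$, $Bu$, $h\partial_\gamma u$ and $hY\cdot\nabla u$ are $O(1)$.*

*(c) $\tilde{\mathsf H}=J\mathsf g\tilde{\mathsf m}+O(h^2)$ and $\operatorname{div}\tilde{\mathsf H}=O(1)$. On $\Gamma$, $\tilde{\mathsf H}^1=J^{-1}Y\cdot\nabla u+g_3$, with $g_3,\ hY\cdot\nabla g_3=O(1)$.*

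*(d) For the operator $B$ of §2, $h^{-1}\|\mathfrak d^2\psi\|_j\le Cr_j$, even if $g_2$ is omitted from the definition of $r_j$.*

*Proof.* The field $Y\cdot\nabla$ is a smooth combination of $\partial_z$ and $\nabla'$, and $\gamma\hbar\le1$. So $L=E\partial_1+\hbar^{-1}L'$, where $E$ is constant and $L'$ is a differential operator in $\hbar D$ with bounded coefficients. Moreover,

$$\partial_1\Theta=\Theta'\partial_1+\Theta'',\qquad \Theta'=\varpi^{-1}\Theta\varpi\in\Theta+\hbar\Psi,\qquad\Theta''\in\Psi.$$

Together with (9), this proves the interior assertions.

On $\Gamma$, the symbolic Leibniz formula gives

$$[\Theta,B]=hQ_0,\qquad[\Theta,B^*B]=hQ_1B+h^2Q_2,$$

where the $Q_i$ satisfy (9). Indeed, the first-order term of the second commutator contains an undifferentiated factor of the real principal symbol of $B$, and the other terms have size $\hbar$. This proves (a) and $Bu=O(1)$.

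The first row of $L\tilde U=O(1)$ and the bound on $\operatorname{div}\tilde{\mathsf H}$ give $\partial_1(\tilde{\mathsf v}^1,\tilde{\mathsf H}^1)=O(h^{-2})$. The trace inequality $\|u|_\Gamma\|^2\le C\|u\|(\|u\|+\|\partial_1u\|)$ shows that these two traces are $O(h^{-1})$. By (6) and (7), this proves (b). The remainder $g_3$ is $Q\psi$ with $Q$ as in (9). Applying (b) with a wider cutoff therefore proves (c).

For (d), take $\Theta=\Delta_j$. The operator $\mathfrak d\nabla'$ is a smooth combination of the derivatives along the two magnetic fields. Up to an operator of order zero, the derivative along $\hat{\mathcal H}$ is an operator of order $1/2$ composed with $B$. Thus (b) gives $h(\partial_\gamma,\nabla')(\mathfrak du)=O(1)$. Since $\hbar(\partial_\gamma,\nabla')$ is elliptic on the microsupport of $u$, we get $\mathfrak du=O(h)$. The condition involving $g_2$ was not used. ∎

## 4. The weighted energy and the interface equation

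### 4.1. Weighted energy

Fix $\delta=10^{-3}$ and $M=2/\delta$. For $R\ge1$ define

$$
\omega(\tau)=\langle\tau/R\rangle^{-M},\qquad\chi(\tau)=\int_0^\tau\omega^2,\qquad w(\tau)=(\chi(\tau)/\tau)^{1/2}.
$$

Then $\omega\le w\asymp\langle\tau/R\rangle^{-1/2}$ and $|w^{(k)}|\le C_k(R+|\tau|)^{-k}w$. As operators, these functions are evaluated at $\pi_0$.

Let $\mathcal B(t)$ be operators on $L^2(\mathbb T^2)$ with $\|\partial_t^k\mathcal B\|\le C_k/h$ for all $k\ge0$. Put $V=a+\mathcal B^*\mathcal B$ and define the *flux*

$$\Phi(u)=-\operatorname{Im}\langle\mathcal B^*\mathcal Bu,\chi u\rangle=-\operatorname{Im}\langle\mathcal Bu,[\mathcal B,\chi]u\rangle.$$

The calculus in $t$ gives

$$
|\langle\mathcal Bu,[\mathcal B,\chi]u'\rangle|\le C\|\omega\mathcal Bu\|\,\|\omega u'\|.\tag{10}
$$

**Lemma 5.** *Suppose $LU=F_*+O(1)$, $\mathsf v^1|_{y_1=1}=0$, and*
$$\mathsf v^1=\partial_\gamma u+g_*+\tilde g,\qquad q=-Vu+O(h)\quad\text{on }\Gamma.$$
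*Suppose that $U,u,\mathcal Bu,h\partial_\gamma u,hg_*,\tilde g,\mathcal B\tilde g$ are $O(1)$. Then, for $R$ large and $h$ small,*

$$
\begin{aligned}
&c_0\gamma\big(\|wU\|^2+\|wu\|^2+\|w\mathcal Bu\|^2\big)+\operatorname{Re}\langle Vu,w^2g_*\rangle-\operatorname{Re}\langle F_*,w^2U\rangle\\
&\qquad\le h^{-1}\Phi(u)+CR,
\end{aligned}\tag{11}
$$

*where $c_0>0$.*

*Proof.* Pair the equation with $w^2U$. The spatial principal part of $L$ is independent of $t$, so it contributes exactly $-\operatorname{Re}\langle q,w^2\mathsf v^1\rangle_\Gamma$. The operator $[w,A]\partial_tw^{-1}$ is bounded, and $[w,A]w^{-1}$ has norm $O(h)$. So $A\partial_\gamma$ contributes at least $(c_0\gamma-C)\|wU\|^2$.

Up to $O(R)$, the boundary term is $\operatorname{Re}\langle Vu,w^2(\partial_\gamma u+g_*)\rangle$. Since $w^2\partial_t=ih^{-1}\chi$, the part containing $\partial_t$ is $-h^{-1}\Phi(u)+O(\|wu\|^2)$. The part containing $\gamma$ is at least

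$$\gamma\Big((a_0-Ch)\|wu\|^2+\|w\mathcal Bu\|^2-CR^{-1}\|wu\|\,\|w\mathcal Bu\|\Big).\qquad∎$$

Apply this to $\Delta_j(U,\psi)$, with $\mathcal B=B\vartheta(\hbar|D'|/4)$. We use a fixed large $R$, specified in §6, that depends only on the coefficients. Then

$$
c_0\gamma n_j^2\le h^{-1}\Phi(\Delta_j\psi)+C.\tag{12}
$$

Put $\sigma=\gamma h$. By (10), $n_j^2\le C(\sigma^{-1}+\gamma^{-1})$. This proves Proposition 3 when $\sigma\ge\sigma_0$, for a large $\sigma_0=\sigma_0(\varepsilon)$.

From now on $\sigma\le\sigma_0$, and constants may depend on $\sigma_0$. For large $\gamma$ this forces $j\ge1$. Write $(\tilde U,u)$ for the image of $(U,\psi)$ under

$$\vartheta(8y_1)\,\vartheta(16\hbar D_t)\,\vartheta(16\hbar D_z)\,\Delta_j.$$

It is microlocalized in $\frac13\le|\xi|\le2$. Up to a negligible error, $\Delta_j\psi-u$ has $|\pi_0|\ge(16h)^{-1}$. So (10) gives $\Phi(\Delta_j\psi)=\Phi(u)+O(h)$. It now suffices to prove

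$$
\Phi(u)\le C(h+\sigma h^{3/4}),\tag{13}
$$

because (12) then gives $n_j^2\le C(\gamma^{-1}+h^{3/4})$.

### 4.2. The interface equation

Let $b(t,y',\xi)$ be $h$ times the real principal symbol of $B$ at $\xi/\hbar$, cut off outside a larger annulus. On $\Gamma$ define

$$
\pi_1=-ih\big(Y'\cdot\nabla'+\tfrac12\operatorname{div}'Y'\big),\quad \pi_2=h^{-1}\operatorname{Op}(b),\quad\alpha=\partial_tb,\quad\beta=\{Y'\cdot\xi,b\}.
$$

Our Poisson bracket convention is $\{\xi,y\}=1$. Microlocally $B=\pi_2+h\Psi$, so Lemma 4(a),(b) hold with $\pi_2$ in place of $B$. Also

$$
\Phi(u)=\operatorname{Re}\langle\pi_2u,\operatorname{Op}(\alpha)\omega^2u\rangle+O(h).\tag{14}
$$

**Lemma 6.** *There is a symbol $m(t,y',\xi)\asymp1$ such that*

$$
\operatorname{Op}(m)\big((h\partial_\gamma)^2+c^2\pi_1^2\big)u+(a+\pi_2^2)u=h\mathsf f,\qquad\|\langle\pi_0\rangle^{-3}\mathsf f\|\le C.\tag{15}
$$

*The same holds after further cutoffs as in Lemma 4.*

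*Proof.* Write $O_3$ for bounds in the norm $\|\langle\pi_0\rangle^{-3}\cdot\|$. Multiplying the momentum equation by $\mathsf g$ gives

$$\mathsf W:=\hat\rho\,\partial_\gamma\tilde{\mathsf v}-J^{-1}Y\cdot\nabla\tilde{\mathsf H}=-\mathsf g\nabla\tilde q+O(1).$$

We claim that $\operatorname{div}\mathsf W=O_3(h^{-2})$. The first row of $L\tilde U=O(1)$ and $\sigma\le\sigma_0$ give $\partial_\gamma\operatorname{div}\tilde{\mathsf v}=O_3(h^{-2})$. Lemma 4(c) gives $Y\cdot\nabla\operatorname{div}\tilde{\mathsf H}=O(h^{-2})$. The remaining terms contain a single derivative of the unknowns. Their only normal derivatives occur in $\partial_i(J^{-1}Y^1)\partial_1\tilde{\mathsf H}^i$. For $i=1$ this is $O(h^{-2})$ by the divergence bound. For $i=2,3$ the coefficient vanishes on $\partial\Omega$, so the derivative is a smooth multiple of $\partial_z$. This proves the claim.

Let $\mathcal P(t)$ be the Poisson operator of $\operatorname{div}\mathsf g\nabla$, with zero data at $y_1=1$. Let $G_+$ be its positive Dirichlet–Neumann operator. Testing $\mathsf W$ against gradients of these extensions gives

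$$\mathsf W^1|_\Gamma-G_+\tilde q|_\Gamma=-\mathcal P^*\operatorname{div}\mathsf W+(\nabla\mathcal P)^*O(1).$$

The maps $\mathcal P^*:L^2\to H^{1/2}$ and $(\nabla\mathcal P)^*:L^2\to H^{-1/2}$ are bounded and smooth in $t$. The left side has spatial frequency $\asymp h^{-2}$, so it is $O_3(h^{-1})$. Multiply by $h^2$ and insert the traces from Lemma 4:

$$\hat\rho(h\partial_\gamma)^2u+J^{-2}\pi_1^2u+h^2G_+(a+\pi_2^2)u=O_3(h).$$

Finally apply a microlocal inverse of the elliptic operator $h^2G_+$. On the annulus, $m$ is $\hat\rho$ divided by its principal symbol. ∎

## 5. Local smoothing where $|\alpha|>c|\beta|$

**Proposition 7.** *There is $p$ with the following property. Let $h^{1/10}\le\epsilon\le1$. Let $\theta(t,y',\xi)$ be supported in $\{|\alpha|-c|\beta|\ge\epsilon\}$, with derivatives of order $k$ bounded by $C_k\epsilon^{-k}$. Then*

$$\|\langle\pi_0\rangle^{-2}\operatorname{Op}(\theta)u\|\le C\epsilon^{-p}h^{1/2}.$$

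*Proof.* We may assume that $\epsilon$ is small. By splitting $\theta$ and changing the sign of $b$ if necessary, we may also assume $\alpha>0$ on $\operatorname{supp}\theta$.

In this proof only, $R=\epsilon^{-2}$, and the constants in $O(\cdot)$ may contain fixed powers of $\epsilon^{-1}$. Constants written $C$ or $c_0$ are independent of $\epsilon$.

**Step 1: functions of $\pi_2$.** Suppose all derivatives of $f$ of order at least two are integrable, and write $f''(x)=\int e^{i\lambda x}\widehat{f''}(\lambda)\,d\lambda$. Taylor's formula for $e^{i\lambda\pi_2}Qe^{-i\lambda\pi_2}$ gives

$$
[Q,f(\pi_2)]=[Q,\pi_2]f'(\pi_2)-\int\!\!\int_0^1\widehat{f''}(\lambda)(1-s)\,e^{is\lambda\pi_2}(\operatorname{ad}_{\pi_2}^2Q)\,e^{i(1-s)\lambda\pi_2}\,ds\,d\lambda.\tag{16}
$$

We have $\|[\pi_0,e^{i\lambda\pi_2}]\|\le C|\lambda|$. By duality and interpolation, $e^{i\lambda\pi_2}$ has norm at most $C\langle\lambda\rangle$ in the spaces weighted by $w^{\pm1}$, uniformly in $R$.

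Call $f$ *mild* if it is bounded and all its derivatives of positive order are integrable. For mild $f$, formula (16) with $Q=\pi_0$ shows that $f(\pi_2)$ is uniformly bounded in these spaces. Since $[\pi_2,\Psi]\subset h\Psi$, it also shows that $f(\pi_2)$ commutes with $\Psi$ modulo $O(h)$. In particular, mild functions of $\pi_2$ preserve microlocalization modulo $O(h)$. The same is true of $w$.

Choose a smooth $\kappa>0$ with $\kappa(x)=x^{-2}$ for $x\le-1$, $\kappa(x)=3/(2x)$ for $x\ge1$, and

$$
x\le\tfrac34\kappa(x)(x^2+a_0)\quad\text{for all }x.\tag{17}
$$

Put

$$k=\sqrt\kappa,\qquad\varrho(x)=\exp\Big(-\int_{-\infty}^x\kappa\Big),\qquad\mathsf z=x+i\sqrt{a_0}.$$

As operators these are evaluated at $\pi_2$. The functions $k$, $\varrho$, $\varrho'$, $(1/k)'$, $(k\mathsf z)'$, $1/\mathsf z$, $1/(k\mathsf z)$ and $1/(k\mathsf z^2\varrho)$ are mild.

Let $\mathcal O$ denote any operator with $\|w^{-1}\mathcal Ow^{-1}\|\le C/R$. Each derivative of $w^2$ gains $1/R$, so $\operatorname{ad}_{\pi_2}^lw^2=\mathcal O$ for $l\ge1$. Use $Qk=kQ+k[k^{-1},Q]k$ and (16), with $Q=w^2$ and $Q=[\pi_2,w^2]$. This gives the first two statements of

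$$
w^2k=k(w^2+\mathcal O),\qquad \mathsf zw^2k=k(w^2+\mathcal O)\mathsf z,\qquad\|[k\mathsf z,\omega]w^{-1}\|\le C/R.\tag{18}
$$

The third follows from (16) with $Q=\omega$.

**Step 2: the conjugated system.** Let $(U_1,u_1)$ be the image of $(\tilde U,u)$ under

$$\operatorname{Op}\big(\theta\,\vartheta(Y'|_\Gamma\cdot\xi/\epsilon^2)\big)\,\vartheta(y_1/\epsilon^2)\,\vartheta(\hbar D_t/\epsilon^2)\,\vartheta(\hbar D_z/\epsilon^2).$$

Lemma 4 applies to it. Put $(U_2,u_2)=\varrho\,(U_1,u_1)$.

The operator $\pi_2$ commutes with $\partial_1$ and with traces. Apply (16) to each coefficient and each remaining derivative in $L$. Every commutator with $\pi_2$ gains $h$, so the double commutators contribute $O(1)$. Since $\varrho'=-\kappa\varrho$, the pair $(U_2,u_2)$ satisfies the hypotheses of Lemma 5 with

$$\mathcal B=\pi_2,\qquad F_*=-h^{-1}\mathcal D\kappa U_2,\qquad g_*=h^{-1}\operatorname{Op}(\alpha)\kappa u_2.$$

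The bound on $\pi_2\tilde g$ uses $\operatorname{ad}_{\pi_2}^3\partial_t\in h\Psi$. The operator $\mathcal D\in\Psi$ agrees microlocally with $[L,\operatorname{Op}(b)]$ modulo $h\Psi$. Dropping the positive $\gamma$-term in (11), we obtain

$$
\operatorname{Re}\langle\mathcal D\kappa U_2,w^2U_2\rangle+\operatorname{Re}\langle(a+\pi_2^2)u_2,w^2\operatorname{Op}(\alpha)\kappa u_2\rangle-\Phi(u_2)\le O(h).\tag{19}
$$

**Step 3: the interior term.** Put $Z=wkU_2$. By (18), the first term of (19) is at least

$$\operatorname{Re}\langle\mathcal DZ,Z\rangle-CR^{-1}\|Z\|^2-O(h).$$

On the microsupport of $U_1$, the quantities $y_1,|\xi_0|,|\xi_1|,|Y'\cdot\xi|$ are at most $C\epsilon^2$. There the symbol of $\mathcal D$ is the sum of $\alpha A|_\Gamma+\beta K$, a matrix of norm at most $C\epsilon^2$, and a bounded matrix coupling $q$ to $\mathsf v'$. By (8), $\alpha A|_\Gamma+\beta K\ge c_0\epsilon$.

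The tangential momentum equations express $\hbar\nabla'q_1$ through $\hbar\partial_\gamma U_1$ and $\hbar Y\cdot\nabla U_1$, modulo $O(h^2)$. Since $|\xi|\asymp1$ and $\hbar\gamma\le\sigma_0h$, the $q$-component of $Z$ satisfies

$$\|Z_q\|\le C\epsilon^2\|Z\|+O(h).$$

By Gårding's inequality, the first term of (19) is at least $(c_0\epsilon-C\epsilon^2)\|Z\|^2-O(h)\ge-O(h)$.

**Step 4: the boundary terms.** Choose a symbol $\alpha_\epsilon\ge\epsilon/2$ equal to $\alpha$ near $\operatorname{supp}\theta$, and put $u_3=\varrho\operatorname{Op}(\sqrt{\alpha_\epsilon})u_1$. In (19), move one factor $\pi_2$ across the pairing, use (14), and commute the square roots of $\alpha_\epsilon$. Since $u_1,\pi_2u_1=O(1)$, the errors are $O(h)$. Thus

$$
\operatorname{Re}\langle(a+\pi_2^2)u_3,w^2k^2u_3\rangle-\operatorname{Re}\langle\pi_2u_3,\omega^2u_3\rangle\le O(h).\tag{20}
$$

Let $\mathcal Z=\|wk\mathsf zu_3\|$. By mildness, $\|wu_3\|+\|wku_3\|\le C\mathcal Z$. Write $a+\pi_2^2=(a-a_0)+\mathsf z^*\mathsf z$. By (18), the first pairing in (20) is at least $(1-C/R)\mathcal Z^2-O(h)$.

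By (17), the spectral theorem and $\omega\le w$, the second pairing is at most

$$\langle\pi_2\omega u_3,\omega u_3\rangle+\tfrac CR\mathcal Z^2\le\tfrac34\|k\mathsf z\omega u_3\|^2+\tfrac CR\mathcal Z^2\le\big(\tfrac34+\tfrac CR\big)\mathcal Z^2.$$

Hence $\mathcal Z^2=O(h)$. Apply the mild function $1/(k\mathsf z^2\varrho)$ and invert $\operatorname{Op}(\sqrt{\alpha_\epsilon})$. This gives

$$
\|w\,\mathsf z^{-1}u_1\|=O(h^{1/2}).\tag{21}
$$

**Step 5: removing $\mathsf z^{-1}$.** Put $v_l=\langle\pi_0\rangle^{-l}u_1$. Commuting $\mathsf z$ with $\langle\pi_0\rangle^{-1}$, (21) gives $\|\mathsf z^{-1}v_1\|=O(h^{1/2})$.

Pair equation (15) for $u_1$ with $\langle\pi_0\rangle^{-6}u_1$. The $\pi_1^2$ term is nonnegative modulo $O(h)$, so $\|\pi_2v_3\|^2\le C\|v_2\|^2+O(h)$. Therefore

$$\|v_2\|^2=\langle\mathsf z^*v_3,\mathsf z^{-1}v_1\rangle\le\big(C\|v_2\|+O(h^{1/2})\big)\,O(h^{1/2}),$$

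and $\|v_2\|=O(h^{1/2})$.

Finally, $\hbar D_t=h\pi_0$ and $\operatorname{Op}(Y'\cdot\xi)u=h\pi_1u=O(h)$. So the auxiliary cutoffs of Step 2 can be removed with error $O(h)$ in this norm. ∎

## 6. Proof of the flux bound (13)

Here $R$ is again the fixed constant used in (12).

### 6.1. Adding a variable

The field $Y$ may vanish. To turn $\pi_1$ into a coordinate derivative, set

$$u^\sharp(t,s,y')=\|\vartheta\|_{L^2}^{-1}\,\vartheta(s)\,e^{is\pi_1/h}u(t,y').$$

The group is the unitary pullback by the flow of $Y'$, and $hD_su^\sharp=(\pi_1u)^\sharp+O(h)$. Conjugation by the group composes symbols with the cotangent flow, with error in $h^2\Psi$. We make this composition in $a,m,c,b$, freezing the flow parameter for large $|s|$, and then drop the sharp signs. On the support of $u$ we now have $\alpha=\partial_tb$ and $\beta=\partial_sb$. We use these formulas as definitions elsewhere.

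From here on, $\operatorname{Op}$ is Weyl quantization with parameter $h$ in $(t,s)$ and $h^2$ in $y'$. The dual variables are $(\tau,\eta,\xi)$. By Lemma 4(b), equation (15) becomes

$$
\big(\pi_2^2+\operatorname{Op}(W)+2i\sigma\operatorname{Op}(m\tau)\big)u=h\mathsf f,\qquad W=a+\sigma^2m+m(c^2\eta^2-\tau^2),\tag{22}
$$

and

$$\|\langle\pi_0\rangle^{-1/2}(u,\ hD_su,\ \pi_2u)\|+\|\langle\pi_0\rangle^{-3}\mathsf f\|\le C.$$

Let $\{\cdot,\cdot\}$ be the Poisson bracket in $(t,s;\tau,\eta)$ plus $h$ times the bracket in $(y';\xi)$. Put

$$\mathcal Xg=\{g,b\}=\alpha\,\partial_\tau g+\beta\,\partial_\eta g+h\{g,b\}_{y',\xi}.$$

For real $g$ define

$$I_0(g)=\langle\operatorname{Op}(g)u,u\rangle,\quad I_1(g)=\operatorname{Re}\langle\operatorname{Op}(g)u,\pi_2u\rangle,\quad I_2(g)=\langle\operatorname{Op}(g)\pi_2u,\pi_2u\rangle.$$

Then $\Phi(u)=I_1(\alpha\chi')+O(h)$ by (14), and $I_0(\langle\eta\rangle^2\langle\tau\rangle^{-1})\le C$.

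Put $\Lambda=h^{-\delta}$. The arguments of $I_0,I_1,I_2$ below have size at most $h^{-30\delta}\langle\tau\rangle^{-1}$, with an extra factor $\langle\eta\rangle^2$ allowed in $I_0$. Each derivative costs at most $h^{-5\delta}$, so the effective semiclassical parameter is $h^{1-10\delta}$. Second-order Weyl remainders are therefore $O(h^{3/2})$. By Fefferman–Phong, *$I_0$ and $I_2$ respect pointwise inequalities between these symbols, up to $O(h^{3/2})$.*

Let $g$ be real and supported in $|\tau|\le4\Lambda$. Pair (22) with $\operatorname{Op}(g)u$, and use that $i[\operatorname{Op}(g),\pi_2]=\operatorname{Op}(\mathcal Xg)$ up to a second-order remainder. The real and imaginary parts are

$$
I_2(g)+I_0\big(Wg-\tfrac12\mathcal X^2g+\sigma h\{g,m\tau\}\big)=h\operatorname{Re}\langle\mathsf f,\operatorname{Op}(g)u\rangle+O(h^{3/2}),\tag{23}
$$

$$
-I_1(\mathcal Xg)+2\sigma I_0(m\tau g)-\tfrac h2I_0(\{g,W\})=h\operatorname{Im}\langle\mathsf f,\operatorname{Op}(g)u\rangle+O(h^{3/2}).\tag{24}
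$$

### 6.2. A Lorentz frame

Let $A_\pm=\alpha\pm c\beta$ and $\mathcal E=A_+A_-$. Put $\tilde A_\pm=(A_\pm^2+h^{4\delta})^{1/2}$ and $\nu=(\tilde A_-/\tilde A_+)^{1/2}$. Define $\Pi,\Pi_1$ by

$$\Pi+\Pi_1=\nu(\tau+c\eta),\qquad\Pi-\Pi_1=\nu^{-1}(\tau-c\eta).$$

With $\nu_0=\frac12(\nu^{-1}+\nu)$ and $\nu_1=\frac12(\nu^{-1}-\nu)$, we have

$$
W\ge a_0+m(\Pi_1^2-\Pi^2),\qquad\tau=\nu_0\Pi+\nu_1\Pi_1,\qquad|\nu_1|<\nu_0\le C\Lambda.\tag{25}
$$

On the region $|\tau|\le4\Lambda$, $|\eta|\le2\Lambda^2$,

$$\mathcal X\Pi=e+O(h^{0.9}),\quad \mathcal X^2\Pi=O(h^{0.9}),\quad e:=\tfrac12(\tilde A_+\tilde A_-)^{1/2}\Big(\frac{A_+}{\tilde A_+}+\frac{A_-}{\tilde A_-}\Big).$$

The $\mathcal X$-derivatives of $\nu_0,\alpha,\beta$ are also $O(h^{0.9})$. We claim that

$$
|e|\nu_0\le C,\qquad e^2\le C(\mathcal E_++h^{2\delta}).\tag{26}
$$

The bound $e^2\le\tilde A_+\tilde A_-$ gives the first claim, and also the second when $\mathcal E\ge0$. If $\mathcal E<0$, the two fractions in $e$ have opposite signs. Their sum then has modulus at most $h^{2\delta}/\min\tilde A_\pm$. Hence $e^2\le Ch^{4\delta}/\min\tilde A_\pm\le Ch^{2\delta}$.

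For dyadic $\epsilon\in[h^\delta,1]$ let $\theta_\epsilon=\mathbf 1_{\mathcal E>0}(1-\vartheta(\mathcal E/\epsilon))$, and put $\Xi=\sum_\epsilon\epsilon^{2p+1}\theta_\epsilon^2$. On $\operatorname{supp}\theta_\epsilon$ we have $|\alpha|-c|\beta|\ge c_0\epsilon$. Fix an integer $\ell$ with $\ell-2\ge\max(2p+1,1/\delta)$. Proposition 7 and (26) give

$$
I_0(\Xi\langle\tau\rangle^{-4})\le Ch,\qquad e^{2\ell-4}\le C(\Xi+h).\tag{27}
$$

### 6.3. The solution is small in the mass gap

Choose $\epsilon_1>0$ with $16\epsilon_1^2\sup m\le a_0/2$. For $1\le\lambda\le\Lambda$ define

$$
\Upsilon_\lambda=\vartheta\big(\tfrac\tau{2\Lambda}\big)\Big\{1-\vartheta\big(\tfrac{2\eta}{\Lambda^2}\big)\Big(1-\vartheta\big(\tfrac\Pi{2\epsilon_1}\big)\Big)\Big(1-\mathbf 1_{\tau\Pi<0}\big(1-\vartheta(\tfrac{2\tau}\lambda)\big)\Big)\Big\}.
$$

This function is smooth and takes values in $[0,1]$. It equals $1$ on

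$$\mathcal G_\lambda=\{|\tau|\le2\Lambda\}\cap\Big(\{|\eta|\ge\Lambda^2\}\cup\{|\Pi|\le2\epsilon_1\}\cup\{\tau\Pi<0,\ |\tau|\ge\lambda\}\Big).$$

On its support, $W\ge a_0/2$. Indeed, there either $|\eta|\gg|\tau|$, or $|\Pi|\le4\epsilon_1$, or $\tau\Pi<0$. In the last case (25) forces $|\Pi_1|>|\Pi|$.

**Lemma 8.** $\ I_0(\Upsilon_\lambda^{2\ell})+I_2(\Upsilon_\lambda^{2\ell})\le C(h+\lambda^{1-2\ell})$.

*Proof.* Write $\Upsilon=\Upsilon_\lambda$ and take $g=\Upsilon^{2\ell}$ in (23). Differentiation gives

$$
|\mathcal X^2g|+\sigma h|\{g,m\tau\}|\le C\Upsilon^{2\ell-2}\big(e^2\mathbf 1_{|\Pi|\le4\epsilon_1}+\lambda^{-2}\mathbf 1_{|\tau|\le\lambda}+\Lambda^{-2}\big).\tag{28}
$$

Apply Young's inequality to each term, in the form

$$x\Upsilon^{2\ell-2}\le\tfrac16W\Upsilon^{2\ell}+Cx^\ell W^{1-\ell}.$$

On $|\Pi|\le4\epsilon_1$, (25) and (26) give $e^2\langle\tau\rangle^2\le CW$. Hence $e^{2\ell}W^{1-\ell}\le Ce^{2\ell-4}\langle\tau\rangle^{-4}$ there. By (27), the left side of (28) is therefore at most

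$$\tfrac12Wg+C\,\Xi\langle\tau\rangle^{-4}+C(h+\lambda^{1-2\ell})\langle\tau\rangle^{-1}.$$

For the source term,

$$\|\langle\pi_0\rangle^3\operatorname{Op}(g)u\|^2=I_0(\langle\tau\rangle^6g^2)+O(h^{3/2})\le C\Lambda^6I_0(g)+O(h^{3/2}).$$

So the right side of (23) is at most $\frac{a_0}8I_0(g)+O(h^{3/2})$. The lemma follows from $W\ge a_0/2$ and (27). ∎

From now on $\Upsilon=\Upsilon_\Lambda$, so $I_0(\Upsilon^{2\ell})$ and $I_2(\Upsilon^{2\ell})$ are $O(h)$. For a bounded symbol $\mathsf s$, the operator $\operatorname{Op}(\Upsilon^{2\ell}\mathsf s)$ equals $\operatorname{Op}(\Upsilon^\ell)\operatorname{Op}(\mathsf s)\operatorname{Op}(\Upsilon^\ell)$ up to a second-order remainder. Cauchy–Schwarz then gives

$$
I_1(\Upsilon^{2\ell}\mathsf s)=O(h).\tag{29}
$$

### 6.4. The charge identity

Let $\chi_\infty=\chi(+\infty)$. In (24) take

$$
g=\vartheta(\tau/\Lambda)\,\vartheta(\eta/\Lambda^2)\,\big(1-\vartheta(\Pi/\epsilon_1)\big)\,\big(\chi_\infty\operatorname{sgn}\Pi-\chi(\tau)\big).
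$$

Outside $\mathcal G_\Lambda$ there are two cases.

- If $|\tau|<\Lambda$, then locally $g=\pm\chi_\infty-\chi(\tau)$, so $\mathcal Xg=-\alpha\chi'$.
- If $|\tau|\ge\Lambda$, then $g=0$ or $\tau\Pi>0$. By the choice of $M$, both $g$ and $\chi'$ are symbols of size $O(h^3\langle\tau\rangle^{-1})$ there.

The symbol $\mathcal Xg$ is bounded. Split $\mathcal Xg+\alpha\chi'$ using $1=\Upsilon^{2\ell}+(1-\Upsilon^{2\ell})$. By (29),

$$-I_1(\mathcal Xg)=I_1(\alpha\chi')+O(h)=\Phi(u)+O(h).$$

The same two cases give $|\{g,W\}|\le C\langle\eta\rangle^2\langle\tau\rangle^{-1}+Ch^{-1/4}\Upsilon^{2\ell}$. Hence $I_0(\{g,W\})=O(1)$.

To treat the source, sum over $\lambda=2^{-i}\Lambda\ge1$:

$$\langle\tau\rangle^6g^2\le C\langle\tau\rangle^{-1}+C\sum_\lambda\lambda^6\Upsilon_\lambda^{2\ell}.$$

Lemma 8 now gives $\|\langle\pi_0\rangle^3\operatorname{Op}(g)u\|\le C$. Thus (24) becomes

$$
\Phi(u)=-\sigma I_0(2m\tau g)+O(h).\tag{30}
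$$

It remains to show that the charge $I_0(2m\tau g)$ is almost nonnegative. Put $\mu=\nu_0g/\Pi$, which is smooth and nonnegative. By (25),

$$2m\tau g+\mu W\ge a_0\mu+\frac{mg}{\Pi}\big(\nu_0\Pi^2+2\nu_1\Pi\Pi_1+\nu_0\Pi_1^2\big)\ge a_0\mu.$$

Apply (23) to $\mu$ and use $I_2(\mu)\ge-Ch^{3/2}$. This gives $I_0(\mu W)\le\frac12I_0(\mathcal X^2\mu)+Ch^{3/4}$. Consequently,

$$
I_0(2m\tau g)\ge I_0\big(a_0\mu-\tfrac12\mathcal X^2\mu\big)-Ch^{3/4}.\tag{31}
$$

Outside $\mathcal G_\Lambda$, for $|\tau|<\Lambda$, we have $\mu=\nu_0(\chi_\infty\mp\chi)/|\Pi|$ with $|\Pi|\ge2\epsilon_1$. The $k$-th derivative of $\chi_\infty\mp\chi$ is bounded by $C_kR^{-k}(\chi_\infty\mp\chi)$. So in this region

$$|\mathcal X^2\mu|\le C_*(R^{-2}+e^2)\mu+Ch^{0.8},$$

where $C_*$ is independent of $R$ and $\sigma_0$. We fix $R$ so large that Lemma 5 applies and $C_*R^{-2}\le a_0$.

We also have $C_*e^2\le a_0+Ce^{2\ell-4}$. Including the other two regions and using (27), we obtain everywhere

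$$a_0\mu-\tfrac12\mathcal X^2\mu\ge-Ch^{-1/4}\big(\Upsilon^{2\ell}+\Xi\langle\tau\rangle^{-4}+h\langle\tau\rangle^{-1}\big).$$

By Lemma 8, (27) and (31), $I_0(2m\tau g)\ge-Ch^{3/4}$. With (30), this proves (13), and hence Proposition 3. ∎

## 7. Proof of Theorem 1

For a sequence, put $|n|_s^2=\sum2^{2sj}n_j^2$. Multiply the inequality of Proposition 3 by $\min(2^{sj},k)$, apply Young's convolution inequality, absorb, and let $k\to\infty$. For small $\varepsilon$ and large $\gamma$ we get

$$
|n|_s\le C\varepsilon\,|(f_j)|_s,\qquad s\in\{0,\tfrac14\}.\tag{32}
$$

On the range of $\Delta_j$ we have $|h_jD_t|\le2/h_j$. Hence

$$
\|u\|_j\le\|\Delta_ju\|\le C(2^j\gamma)^{1/4}\|u\|_j.\tag{33}
$$

So $|n|_{1/4}$ controls $\|U\|+\|\psi\|+\|B\psi\|$. By interpolation between $L^2$ and $H^1$,

$$\sum_j2^{j/2}\|F\|_j^2\le C\|F\|_{H^{1/4}}^2.$$

**Uniqueness.** Take an energy solution with $f=0$, and let $T'<T$. Multiply it by a function of $t$ equal to $1$ for $t\le T'$ and to $0$ near $T$. The constraints (7) are preserved. The resulting weighted data satisfy

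$$\|F\|+\|g_1\|+\|Bg_1\|\le Ce^{-\gamma T'}.$$

By Lemma 4(d), the contribution of $g_2=\lambda_0\mathfrak d^2\psi$ can be absorbed in (32). Hence $|n|_0\le Ce^{-\gamma T'}$. By (33), the $H^{-1}$ norms of the weighted unknowns are at most $C\gamma^{1/4}e^{-\gamma T'}$. Pair them with $e^{\gamma t}$ times a test function supported in $t<T'$, and let $\gamma\to\infty$. The solution vanishes for $t<T'$.

**Existence with prescribed $g_2$.** Fix a large $\gamma$. Extend the source by zero outside $(0,T)$; this is bounded in $H^{1/4}$. Take $g_1=0$. Let $g_2$ vanish for $t<0$, with

$$\|g_2\|_*^2:=\sum_j2^{j/2}h_j^{-2}\|g_2\|_j^2<\infty.$$

By (33), $g_2\in H^{1/2}(\mathbb R\times\Gamma)$.

Replace $B$ by $B_k=\langle D'/k\rangle^{-1}B$. These operators form a bounded family of order $1/2$, and each $V_k=a+B_k^*B_k\ge a_0$ is bounded on $L^2$. To solve the regularized problem, first subtract from $q$ an $H^1$ lifting of $g_2$ that vanishes for $t<0$. Then remove the exponential weight and use the unknowns $(U,\zeta)$, where $\zeta=V_k\psi$. The operator becomes

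$$\operatorname{diag}(A,V_k^{-1})\,\partial_t+\mathcal A+\text{bounded terms},$$

where

$$\mathcal A(U,\zeta)=\big(KY\cdot\nabla U+(\operatorname{div}\mathsf v,\nabla q,0,0),\ -\mathsf v^1|_\Gamma\big).$$

The domain of $\mathcal A$ consists of the $L^2$ pairs with $\mathcal A(U,\zeta)\in L^2$, $q|_\Gamma=-\zeta$ and $\mathsf v^1|_{y_1=1}=0$. Green's formula, justified by conormal mollification as in Lemma 4 (see [R]), shows that $\mathcal A$ is skew-symmetric. Testing against smooth pairs shows that its adjoint has the same domain.

Thus $\mathcal A$ is skew-adjoint and independent of $t$. Kato's theorem for stable families of generators with constant domain [P, Chapter 5] gives a solution vanishing for $t<0$. For large $t$ the coefficients are stationary, so the energy grows at a rate independent of $k$. The solution therefore lies in the weighted $L^2$ space for our fixed $\gamma$.

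Without the exponential weight, the induction equation reads

$$\partial_t\mathsf H=\operatorname{curl}(J^{-1}\mathsf v\times Y)+J\mathsf F^{-1}f_H.$$

Take its divergence and normal traces, and use compatibility and $\partial_t(\psi/J)=\mathsf v^1/J$. This gives (7).

Hence (32) holds uniformly in $k$. A weak limit solves (5)–(7) with the original $B$, and satisfies

$$|n|_{1/4}\le C\varepsilon\big(\|F\|_{H^{1/4}}+\|g_2\|_*\big).$$

It is unique by (32).

**The fixed point.** By Lemma 4(d), the affine map $g_2\mapsto\lambda_0\mathfrak d^2\psi$ preserves this space of boundary data. Its Lipschitz constant for $\|\cdot\|_*$ is $C\varepsilon$, which we may take less than $1/2$. Its fixed point solves the original problem, with $|n|_{1/4}\le C\|F\|_{H^{1/4}}$. Since $\|\mathcal H\|=\|B\psi\|$, restriction to $(0,T)$ gives (4). ∎

## 8. Proof of Theorem 2

Take $T=3$, $\hat\varphi=0$, $\hat v=0$, $\hat H=e_2$, and constant $\hat q,\hat S$. The linearization then has $C_q=C_v=C_S=0$. Let

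$$\hat{\mathcal H}=(1-x_1)\,(0,1,\theta(t)),$$

where $\theta$ is smooth, $\theta=0$ for $t\le1$, and $\theta=1$ for $t\ge2$. This is a basic state with $\mathfrak a=1+\theta^2$. As in [T16], a basic state need not solve the full nonlinear system.

Let $k$ be a large frequency on $\mathbb T$, and put $\varsigma=1+1/\hat\mu$. Consider gradient fields $\eta=\nabla(\phi(t,x_1)e^{ikx_3})$ with $\eta_1|_{x_1=1}=0$, and set

$$v=\partial_t\eta,\quad H=-e_2\operatorname{div}\eta,\quad q=-\varsigma\operatorname{div}\eta,\quad S=0,\quad\varphi=\eta_1|_{x_1=0}.$$

The constraints (3) hold. Norms in this section are spatial unless indicated otherwise. The vacuum field satisfies $\|\mathcal H\|^2=\theta^2k\tanh k\,\|\varphi\|^2$.

The problem reduces to $\hat\rho\,\partial_t^2\eta+\mathcal L(t)\eta=f_v$. Here $\mathcal L(t)$ is the self-adjoint operator on these gradient fields associated with the form

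$$\varsigma\|\operatorname{div}\eta\|^2+\big(1+\theta^2+\theta^2k\tanh k\big)\|\varphi\|^2.$$

The form domain is independent of $t$, so finite-energy solutions exist. Whenever $f_v=0$, they conserve the charge $\operatorname{Im}\langle\partial_t\eta,\eta\rangle$.

For $t\le1$ there is an exact mode $e^{i\omega t}\eta_0$. The field $\eta_0$ is the multiple of $\nabla(\cosh(\lambda(1-x_1))e^{ikx_3})$ with $\|\eta_0\|=1$, and

$$\hat\rho\,\omega^2=\varsigma(k^2-\lambda^2)=\lambda\tanh\lambda.$$

These equations have a solution with $\lambda\sim k$ and $\omega\asymp k^{1/2}$.

Choose a smooth $\zeta(t)$ equal to $0$ near $t=0$ and to $1$ near $t=1$. Put $\eta=\zeta e^{i\omega t}\eta_0$ on $[0,1]$, and continue it with zero source. The only source is

$$f_v=\hat\rho(\zeta''+2i\omega\zeta')e^{i\omega t}\eta_0,\qquad\text{so}\qquad\|f\|_{H^s(Q_T^+)}\le Ck^{1/2+s}.$$

For $t\ge1$ the charge equals $\omega$.

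The potential of $\eta$ has norm at most $k^{-1}\|\eta\|$, and its trace has norm at most $Ck^{-1/2}\|\eta\|$. Green's formula therefore gives

$$k\|\eta\|\le C\big(\|\operatorname{div}\eta\|+k^{1/2}\|\varphi\|\big).$$

For $t\ge2$ the right side is at most $C(\|q\|+\|\mathcal H\|)$. Hence

$$\omega\le\|v\|\,\|\eta\|\le Ck^{-1}\big(\|\mathcal U\|^2+\|\mathcal H\|^2\big),\qquad2\le t\le3.$$

So the left side of (4) is at least $c_0k^{3/4}$. Its ratio to $\|f\|_{H^s(Q_T^+)}$ is at least $c_0k^{1/4-s}$, which is unbounded for $s<1/4$. Taking real or imaginary parts gives real examples. ∎
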